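\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\newtheorem{assume}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\med}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title{Baik--Rains universality in the unbound phase of half-space polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study directed polymers and last passage percolation in a half-space, with general i.i.d.\ bulk weights, general i.i.d.\ wall weights, and a wall of any rational slope. We assume only a moment of order $p>3$ and that the full-space model converges to the directed landscape. We prove that the half-space model converges to the subcritical half-space directed landscape at every wall reward below the depinning point. The GSE Tracy--Widom limit holds exactly in this range. In the same range the maximal current stationary measure has a universal diffusive limit. Thus half-space universality in the unbound phase is a consequence of full-space universality.
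\end{abstract}

\maketitle

\section{Introduction}

A directed polymer next to an attractive wall undergoes a depinning transition, as predicted by Kardar \cite{Kardar}. Baik and Rains \cite{BR} found its signature in solvable last passage percolation (LPP): the fluctuations are GSE Tracy--Widom below the transition, GOE Tracy--Widom at the transition, and Gaussian above it. The same trichotomy holds for exponential LPP \cite{BBCS} and for the log-gamma polymer \cite{IMS}. The full scaling limit is the half-space directed landscape $\cL^\rho$, constructed by Dauvergne and Zhang \cite{DZ} using the half-space KPZ fixed point of \cite{ZhangTASEP}.

The stationary measures of the half-space log-gamma polymer were found by Barraquand and Corwin \cite{BC}. Zeng and Zhang \cite{ZZ} computed the one-point laws started from these measures in the High density and Low density phases, and conjectured that their scaling limits agree with those of LPP. Behind this conjecture is the expectation that half-space limits do not depend on the model. All the results above, however, need a solvable bulk together with a wall law that is matched to it.

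In this work we show that, in the whole unbound phase, this expectation follows from the corresponding statement in full space. No exact structure is needed in the bulk or on the wall.

\subsection{Half-space polymer with general weights}

Fix coprime integers $a,b\ge1$; the usual half-space geometry is $a=b=1$. For $x,k\in\Z$ we call
\[
[x,k]:=(ka+x,\;kb-x)\in\Z^2
\]
the \emph{skeleton site} with position $x$ and time $k$. We extend position and time linearly to all of $\Z^2$. An up-right path visits one skeleton site at each integer time, and consecutive positions differ by an integer in $[-a,b]$. The half-space $\HH$ is the set of sites with nonnegative position, and the \emph{wall sites} are $w_k:=[0,k]$.

Let $(\omega_z)_{z\in\Z^2}$ and $(\eta_k)_{k\in\Z}$ be independent i.i.d.\ families. The energy $W(\pi)$ of an up-right path is the sum of the weights of its sites, the first site excluded. The free energy of a finite set $A$ of paths is
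\[
\log\sum_{\pi\in A}e^{W(\pi)}\quad\text{(polymer)}\qquad\text{or}\qquad\max_{\pi\in A}W(\pi)\quad\text{(LPP)},
\]
and is $-\infty$ if $A$ is empty. We treat the two cases together.

\begin{define}
Let $u,v$ be skeleton sites and $h\in\R$. We write $G(u;v)$ for the free energy of all paths from $u$ to $v$ with weights $\omega$, and $D(u;v)$ for that of the paths that stay in $\HH$. The half-space free energy $H(u;v)=H_h(u;v)$ is defined like $D(u;v)$, with the weight at each wall site $w_k$ replaced by $\eta_k+h$. For $X\in\{G,D,H\}$ we abbreviate $X(k;l):=X(w_k;w_l)$.
\end{define}

Given $\mu,\nu\in\R$ and $\sigma,\kappa>0$, let $\bar X([x,k];[y,l]):=X([x,k];[y,l])-\mu(l-k)-\nu(y-x)$. For $\bp=(x,s)\in\R^2$ put $\bp_n:=[\lfloor\kappa n^{2/3}x\rfloor,\lfloor ns\rfloor]$, and set
\[
\cL_n(\bp;\bq):=\frac{\bar G(\bp_n;\bq_n)}{\sigma n^{1/3}},\qquad
\cD_n(\bp;\bq):=\frac{\bar D(\bp_n;\bq_n)}{\sigma n^{1/3}},\qquad
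\cH_n(\bp;\bq):=\frac{\bar H(\bp_n;\bq_n)}{\sigma n^{1/3}}.
\]
Let $\R^4_\uparrow=\{(x,s;y,t):s<t\}$, and let $\HH^2_\uparrow$ be its subset where $x,y\ge0$. The following assumption is in force throughout.

\begin{assume}\label{ass}
For some $p>3$ we have $\E|\omega_z|^p+\E|\eta_k|^p<\infty$. For some $\mu,\nu,\sigma,\kappa$, the field $\cL_n$ converges in distribution to the directed landscape $\cL$ of \cite{DOV}, uniformly on compact subsets of $\R^4_\uparrow$.
\end{assume}

We use the assumption in Skorokhod's form: for each $n$ there is a copy of the weights, and $\cL_n\to\cL$ almost surely, locally uniformly. The fields $\cD_n$ and $\cH_n$ are built from the $n$-th copy.

\subsection*{Phase diagram}

By superadditivity, the limit
\[
F(h):=\lim_{n\to\infty}\frac{H_h(0;n)}n=\sup_n\frac{\E H_h(0;n)}n
\]
exists almost surely. It is finite, because $G(0;n)/n\to\mu$ and $H\le G+\sum_k(\eta_k+h-\omega_{w_k})_+$. The function $F$ is convex and nondecreasing, and it tends to $\infty$ with $h$. Proposition \ref{prop:lower} shows that $F\ge\mu$. The \emph{depinning point} is
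\[
h_c:=\sup\{h:F(h)\le\mu\}.
\]
In the \emph{bound phase} $h>h_c$ the wall changes the law of large numbers. In the \emph{unbound phase} $h<h_c$ it does not. This definition only says that the effect of the wall is $o(n)$ for $h<h_c$, so it leaves room for many different behaviors at scale $n^{1/3}$.

\subsection{Main results}

\begin{define}\label{def:D}
For $y\in\R$ and $(x,s;x',t)\in\R^4_\uparrow$ with $x,x'\ge y$, the landscape restricted to $[y,\infty)$ is
\[
\cD^y(x,s;x',t):=\inf_{s=t_0<\dots<t_m=t}\;\;\sup_{x_1,\dots,x_{m-1}\ge y}\;\sum_{i=1}^m\cL(x_{i-1},t_{i-1};x_i,t_i),
\]
where $x_0=x$ and $x_m=x'$. We write $\cD:=\cD^0$.
\end{define}

\begin{thm}[Unbound phase]\label{thm:main}
The depinning point $h_c$ is finite. For every $h<h_c$ the following hold.
\begin{enumerate}
\item $\cH_n\to\cD$ in probability, uniformly on compact subsets of $\HH^2_\uparrow$. The field $\cD$ has the law of the subcritical half-space directed landscape $\cL^{-\infty}$. In particular,
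\begin{equation}\label{eq:GSE}
\lim_{n\to\infty}\Pb\left(\frac{H_h(0;n)-\mu n}{\sigma n^{1/3}}\le s\right)=F_{\rm GSE}(s)\qquad\text{for all }s\in\R.
\end{equation}
\item The sequence $n^{-1/p}\max|H_h(u;v)-D(u;v)|$ is tight. The maximum is over all skeleton sites $u,v\in\HH$ with times in $[0,n]$ that are joined by a path.
\end{enumerate}
\end{thm}

\begin{thm}[Sharpness]\label{thm:sharp}
The limit \eqref{eq:GSE} fails for every $h\ge h_c$. At the critical point one still has $\E|H_{h_c}(0;n)-\mu n|\le Cn^{1/3}$.
\end{thm}

A process $(B(x))_{x\in\Z_{\ge0}}$ with $B(0)=0$ is \emph{stationary} if its law is preserved by the half-space dynamics: when $B$ is used as the initial free energy at time $0$, independently of later weights, the profile at time $1$ minus its value at the wall has the law of $B$.

\begin{thm}[Stationary measure]\label{thm:stat}
Let $h<h_c$. The limit
\[
B(x):=\lim_{k\to\infty}\big(H(w_{-k};[x,0])-H(w_{-k};w_0)\big)
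\]
exists almost surely and is stationary. With $x_n=\lfloor\kappa n^{2/3}x\rfloor$, the process $(B(x_n)-\nu x_n)/(\sigma n^{1/3})$ converges in distribution, locally uniformly in $x\ge0$, to the continuous process
\[
\mathcal B(x):=\lim_{T\to\infty}\big(\cD(0,-T;x,0)-\cD(0,-T;0,0)\big).
\]
\end{thm}

We do not identify the limit at $h=h_c$. It is expected to be the critical landscape $\cL^0$, with GOE fluctuations, and this remains open for a general wall.

\subsection{Connection to existing results}

Assumption \ref{ass} is known for exponential and geometric LPP in every direction \cite{DV}, and for the log-gamma polymer with $a=b=1$ \cite{ZhangLG}. For these bulk weights our theorems are unconditional, for every wall law with a moment of order $p>3$. For general bulk weights, Assumption \ref{ass} is the full-space universality conjecture, which we do not prove. Convergence to the directed landscape for some non-solvable weights has been announced in preliminary preprints of Armstrong and of Bou-Rabee, Yang and Zhang; see the introduction of \cite{Growth}. We do not use these preprints. Any result of the form of Assumption \ref{ass} now yields its half-space counterpart.

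Convergence to $\cL^\rho$ was previously shown for solvable models: exponential LPP and TASEP in \cite{DZ}, and polynuclear growth in \cite{Chen}. The description of $\cL^{-\infty}$ as a restriction of $\cL$ was predicted in \cite{DZ}. Windows far from a solvable wall are treated in \cite{ZhangBulk}. For general weights, Wu \cite{Wu} studied the intermediate disorder regime, and Ginsburg \cite{Ginsburg} proved pinning and Gaussian fluctuations in the bound phase under suitable hypotheses. Our results concern the other side of the transition, at fixed temperature.

For the solvable log-gamma wall, Das and Serio \cite{DS} identified the limit of the increments in Theorem \ref{thm:stat} with the Barraquand--Corwin stationary measure. So $B$ is the general-weight version of the Maximal current measure, the phase not covered in \cite{ZZ}.

\subsection{Method and novelty}

We first prove that $\cD_n\to\cD$ up to the wall. Assumption \ref{ass} contains no tail estimates, so we derive the lower tail bounds that we need by a recursion over scales.

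The main step is to show that the wall weights are irrelevant all the way up to $h_c$. We have no formula for $h_c$ and no solvable wall to compare with. Instead we use a continuity argument in $h$. Let $\mathcal A$ be the set of $h$ for which the gain from the wall during time $n$ is $o(n^{1/3})$.
\begin{enumerate}
\item \textbf{$\mathcal A$ is open.} We show that geodesics of $\cD$ do not touch the wall between their endpoints. A contact would make $y\mapsto\cD^y$ non-differentiable, and translation invariance excludes this. Consequently, if the gain is small at one scale, then only four blocks of that scale contribute at the next one. This gives a finite-size criterion.
\item \textbf{$\mathcal A$ is closed in $(-\infty,h_c)$.} Superadditivity shows that the gain is $O(n^{1/3})$ at $h_c$. Since the gain is convex in $h$, the rescaled gain is equicontinuous below $h_c$.
\end{enumerate}
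Finite-size criteria are familiar from percolation, and multiscale estimates for constrained paths go back to \cite{BSS}. We also use the four functions theorem \cite{AD}, Rosenthal's inequality \cite{Ros}, and the stopping time argument of Hoffmann-J{\o}rgensen \cite{HJ}. Solvable models enter only through properties of the universal limits $\cL$ and $\cD$.

\subsection{Organization of paper}

Section \ref{sec:not} fixes notation and lists the results that we quote. Sections \ref{sec:away}--\ref{sec:D} prove the convergence of $\cD_n$. Section \ref{sec:avoid} shows that limiting geodesics avoid the wall. Section \ref{sec:crit} proves the finite-size criterion, Section \ref{sec:proof} proves Theorems \ref{thm:main} and \ref{thm:sharp}, and Section \ref{sec:stat} proves Theorem \ref{thm:stat}.

\section{Basic notations and quoted results}\label{sec:not}

From now on all energies are centered and we drop the bars. Thus $\E H_h(0;n)\le0$ for $h\le h_c$. We write $X[A]$ for the free energy of a set $A$ of paths in the model $X$, and $z_\pm=\max(\pm z,0)$. We will often use
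\begin{equation}\label{eq:basic}
X(u;v)\ge X(u;z)+X(z;v),\qquad
\max_{i\le m}X[A_i]\le X\Big[\bigcup_{i\le m}A_i\Big]\le\max_{i\le m}X[A_i]+\log m.
\end{equation}

\begin{lemma}[Planarity]\label{lem:planar}
Let $u'=[x',k]$, $u=[x,k]$, $v'=[y',l]$, $v=[y,l]$, with $0\le x'\le x$, $0\le y'\le y$ and $k\le m\le l$. Then
\begin{align}
G(u;v)+D(u';v')&\le D(u;v)+G(u';v'),\label{eq:pl1}\\
D(u;w_m)+D(w_m;v)+D(u';v')&\le D(u;v)+D(u';w_m)+D(w_m;v'),\label{eq:pl2}\\
H(u;v')+H(u';v)&\le H(u;v)+H(u';v').\label{eq:pl3}
\end{align}
\end{lemma}

\begin{proof}
Paths between times $k$ and $l$, ordered by position, form a distributive lattice, and $W(\pi)+W(\pi')=W(\pi\vee\pi')+W(\pi\wedge\pi')$. Hence $X[A]+X[A']\le X[A\vee A']+X[A\wedge A']$. This is immediate for LPP, and for polymers it is the four functions theorem \cite{AD}. It remains to note that $\pi\vee\pi'$ stays in $\HH$ if $\pi'$ does. If both paths stay in $\HH$, then $\pi\wedge\pi'$ stays in $\HH$ and visits every wall site that $\pi$ visits.
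\end{proof}

We use the following properties of $\cL$ from \cite{DOV}. It is continuous, it satisfies the metric composition law, and its restrictions to disjoint time intervals are independent. Its law is invariant under translations, spatial reflection and $1{:}2{:}3$ scaling. By \cite[Corollary 10.7]{DOV}, for each $T$ there is a random $C_T<\infty$ such that
\begin{equation}\label{eq:shape}
\Big|\cL(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le C_TR\,(t-s)^{1/4}
\end{equation}
whenever $R\ge1$, $|x|,|y|\le R$ and $|s|,|t|\le T+1$.

Definition \ref{def:D} shows that $\cD^y\le\cL$ and that $\cD^y$ is nonincreasing in $y$. Refining a partition can only decrease the supremum, so $\cD^y$ is superadditive as in \eqref{eq:basic}. By continuity and \eqref{eq:shape} it suffices to use rational intermediate times, so $\cD^y$ is measurable.

We also quote the following facts about LPP with rate one exponential weights and $a=b=1$.
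\begin{itemize}
\item[(Q1)] Assumption \ref{ass} holds with $(\mu,\nu,\sigma,\kappa)=(4,0,2^{4/3},2^{2/3})$ \cite{DV}.
\item[(Q2)] For this model $\cD_n$ converges in distribution to $\cL^{-\infty}$, locally uniformly \cite[Theorem 1.1]{DZ}. The law of $\cL^{-\infty}(0,0;0,1)$ is $F_{\rm GSE}$ \cite[Theorem 1.4]{BBCS}. (In \cite{DZ} sites are parametrized along rows and the first weight is included. This changes the arguments and values of the rescaled field by $o(1)$.)
\item[(Q3)] For each $T$ there is a random $M$ with $\Pb(M>r)\le2e^{-cr^{3/2}}$ such that
\[
\big|\cL^{-\infty}(u)+(x-y)^2/s\big|\le Ms^{1/3}\log^2(2\|u\|_2/s)
\]
for all $u=(x,t;y,t+s)\in\HH^2_\uparrow$ with $s\le T$ \cite[Theorem 1.6]{DZ}.
\item[(Q4)] Almost surely, every pair in $\HH^2_\uparrow$ is joined by a \emph{geodesic}, that is, a continuous path $\gamma\ge0$ along which $\cL^{-\infty}$ is additive \cite[Theorem 1.9]{DZ}.
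\end{itemize}

\section{Paths away from the wall}\label{sec:away}

Assumption \ref{ass} gives no direct information on time intervals of length $o(n)$. The first part of the next lemma supplies an upper bound there.

\begin{lemma}\label{lem:away}
Fix $T\ge1$. The following hold almost surely, for times in $[-T,T]$.
\begin{enumerate}
\item For all $R\ge1$ and $\eps\in(0,1)$, if $n$ is large, then for all $s\le t$ and $|x|,|y|\le R$,
\[
\cL_n(x,s;y,t)\le-\frac{(x-y)^2}{t-s+\eps}+3C_TR\,(t-s+\eps)^{1/4}.
\]
\item Let $\cL_n^{R}(\bp;\bq)$ be the rescaled free energy of the paths from $\bp_n$ to $\bq_n$ that visit a skeleton site of position at least $\kappa n^{2/3}R$. Then
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\sup_{\bp,\bq\in[-T,T]^2}\cL_n^{R}(\bp;\bq)=-\infty.
\]
\item For $0<y<R$ there is a random $\delta>0$ such that, for each $\delta'\in(0,\delta)$, we have $\cD_n(x,s;x',t)\to\cL(x,s;x',t)$ uniformly over $x,x'\in[y,R]$ and $\delta'\le t-s\le\delta$.
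\end{enumerate}
\end{lemma}

\begin{proof}
(1) By superadditivity, $\cL_n(x,s;y,t)\le\cL_n(x,s-\eps;y,t)-\cL_n(x,s-\eps;x,s)$. The right side converges uniformly, and we apply \eqref{eq:shape}.

(2) For $R>T$, such a path visits one of $O(n^2)$ skeleton sites with rescaled position in $[R,R+1]$. By \eqref{eq:basic} and part (1), the $\limsup$ is at most $-2(R-T)^2/(2T+1)+O(R)$.

(3) We may take $R\ge1$. A path that leaves $\HH$ visits one of the $O(n)$ skeleton sites with position in $[0,a]$. By part (1) and the Cauchy--Schwarz inequality, the rescaled free energy of these paths is at most
\[
-\frac{(x+x')^2}{t-s+2\eps}+6C_TR(t-s+\eps)^{1/4}+o(1).
\]
Choose $\delta$ so that $4y^2/\delta\ge7C_TR\delta^{1/4}+2$, and then choose $\eps$ small depending on $\delta'$. By \eqref{eq:shape}, the last display is at most $\cL_n(x,s;x',t)-1$ for large $n$. So removing these paths changes $\cL_n$ by $o(1)$.
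\end{proof}

Concatenating part (3) along straight lines shows that, almost surely,
\begin{equation}\label{eq:interior}
\liminf_{n\to\infty}\,\inf_{\mathcal K}\cD_n>-\infty\qquad\text{for every compact }\mathcal K\subset\{(x,s;x',t)\in\R^4_\uparrow:x,x'>0\}.
\end{equation}

\section{Lower tail estimates}\label{sec:lower}

For $X\in\{D,H\}$ and $1\le m\le n$, let
\[
V_X(n,m):=\max\{X(k;l)_-:0\le k\le l\le n,\ l-k\le m\}.
\]

\begin{prop}\label{prop:lower}
For $X=D$, and for $X=H_h$ with any fixed $h$, there is $C$ such that
\[
\|V_X(n,m)\|_p\le Cn^{1/p}m^{1/3-1/p}\qquad\text{for all }1\le m\le n.
\]
\end{prop}

\begin{proof}
Let $y_n:=\max_{|x|\le n^{2/3}}\|D([x_-,0];[x_+,n])_-\|_p$, which is finite. Suppose that $u,v\in\HH$ are skeleton sites whose times differ by $n$ and whose positions differ by at most $n^{2/3}$. Restricting to a translate of $\HH$ gives $\|D(u;v)_-\|_p\le y_n$. We claim that $y_n=O(n^{1/3})$.

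Fix an integer $L\ge3$. Let $n$ be large, and put $\ell=\lfloor n/L\rfloor$, $d=\lfloor\ell^{2/3}\rfloor$ and $y=\max(y_\ell,y_{\ell+1})$. We bound $Y:=D([x_-,0];[x_+,n])_-$ in two ways.

First, pass through $[x_-+d,\ell]$ and $[x_++d,n-\ell]$. This gives $Y\le Y'+Y^{\rm mid}+Y''$ with $\|Y'\|_p,\|Y''\|_p\le y$. By \eqref{eq:interior} there is $K=K(L)$ such that the event $E=\{Y^{\rm mid}>Kn^{1/3}\}$ has probability at most $L^{-2p}$, for all large $n$ and all $|x|\le n^{2/3}$.

Second, cut the straight line into $L$ pieces of duration $\ell$ or $\ell+1$. Each piece has displacement at most $n^{2/3}/L+1\le\ell^{2/3}$. This gives $Y\le\sum_{i\le L}Y_i$ with independent $Y_i\ge0$ and $\|Y_i\|_p\le y$.

We use the first bound off $E$ and the second on $E$:
\[
Y\le Y'+Y''+Kn^{1/3}+L^2y\,\mathbf 1_E+\sum_{i\le L}Z_i,\qquad Z_i:=Y_i\mathbf 1_{\{Y_i>Ly\}}.
\]
Rosenthal's inequality \cite{Ros} states that $\|\sum Z_i\|_p\le C_p\big(\sum\E Z_i+(\sum\E Z_i^p)^{1/p}\big)$ for independent $Z_i\ge0$. Since $\E Z_i\le L^{1-p}y$, we obtain
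\[
y_n\le Kn^{1/3}+(3+2C_pL^{1/p})\max(y_\ell,y_{\ell+1}).
\]
As $p>3$, we can choose $L$ with $3+2C_pL^{1/p}\le L^{1/3}/4$. Since $\ell+1\le2n/L$, the claim follows by induction.

Thus $\|D(0;n)_-\|_p\le Cn^{1/3}$. The same bound holds for $H$: go from $w_0$ to $[1,1]$, continue to $[1,n-1]$ through positions $\ge1$, and finish at $w_n$.

Finally, an integer interval in $[0,n]$ of length at most $m$ is a union of dyadic intervals, at most two of each length $2^j\le m$. By superadditivity,
\[
\|V_X(n,m)\|_p\le C\sum_{2^j\le m}(n2^{-j})^{1/p}\,2^{j/3}\le C'n^{1/p}m^{1/3-1/p}.\qedhere
\]
\end{proof}

\section{Asymptotic analysis of the restricted model}\label{sec:D}

Fix a partition of a time interval. By Lemma \ref{lem:away}(2) and \eqref{eq:basic}, we may decompose paths according to their positions at the partition times, keeping only bounded rescaled positions. Since $\cD_n\le\cL_n$, this shows that almost surely
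\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\cD_n(\bp;\bq)\le\cD(\bp;\bq)\qquad\text{for all }(\bp;\bq)\in\HH^2_\uparrow.
\end{equation}
By \eqref{eq:interior} and translation invariance, $\cD^y(\bp;\bq)$ is therefore finite when $y$ is smaller than both positions.

Call a pair $(\bp;\bq)$ with positive positions \emph{regular} if $y\mapsto\cD^y(\bp;\bq)$ is almost surely differentiable at $0$. A finite monotone function is differentiable almost everywhere. Hence Fubini's theorem and translation invariance give, for every $(x,s;x',t)\in\R^4_\uparrow$,
\begin{equation}\label{eq:regular}
(x+z,s;x'+z,t)\text{ is regular for almost every }z>-\min(x,x').
\end{equation}

\begin{prop}\label{prop:D}
The field $\cD$ is continuous on $\HH^2_\uparrow$ and has the law of $\cL^{-\infty}$. We have $\cD_n\to\cD$ in probability, locally uniformly. Moreover, $\cD_n(0,s;0,t)\to\cD(0,s;0,t)$ in probability, uniformly over $0\le s\le t\le1$, where the limit extends continuously by $0$ to $s=t$.
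\end{prop}

\begin{proof}
\emph{Regular pairs.} Let $(\bp;\bq)$ be regular, and let $y>0$ be smaller than both positions. A sum in Definition \ref{def:D} that uses the point $(z,r)$ is at most $\cL(\bp;z,r)+\cL(z,r;\bq)$. So by \eqref{eq:shape} the suprema defining $\cD^y(\bp;\bq)$ can be restricted to $x_i\in[y,R]$, with a random $R$ that does not depend on the partition. Take a partition of mesh less than the $\delta$ of Lemma \ref{lem:away}(3). Concatenation gives $\liminf\cD_n(\bp;\bq)\ge\cD^y(\bp;\bq)$. Letting $y\downarrow0$ and using \eqref{eq:limsup}, we get $\cD_n(\bp;\bq)\to\cD(\bp;\bq)$ almost surely.

\emph{Short times.} Restrict times to $[-T,T]$, and put
\[
U_n(\eps):=\sup_{0\le t-s\le\eps}\cL_n(0,s;0,t)_++\sup_{0\le t-s\le\eps}\cD_n(0,s;0,t)_-.
\]
By Lemma \ref{lem:away}(1) and Proposition \ref{prop:lower}, $U_n(2T)$ is tight, and $U_n(\eps)\to0$ in probability as $n\to\infty$ and then $\eps\to0$. Apply \eqref{eq:pl1} with $u',v'$ on the wall. For all $x,x'\ge0$ and $t-s\le\eps$ it gives
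\begin{equation}\label{eq:deficit}
\cL_n(x,s;x',t)-U_n(\eps)\le\cD_n(x,s;x',t)\le\cL_n(x,s;x',t).
\end{equation}

\emph{Equicontinuity.} Let $\mathcal K\subset\HH^2_\uparrow$ be compact. By \eqref{eq:deficit}, $\sup_{\mathcal K}|\cD_n|$ is tight. By Lemma \ref{lem:away}(2), if $R$ is large, then with probability close to one
\[
\cD_n(\bp;\bq)=\max_{0\le z\le R}\big(\cD_n(\bp;z,r)+\cD_n(z,r;\bq)\big)+o(1),
\]
uniformly over $\mathcal K$ and over intermediate times $r$. Let $\eps$ be small, $\bp=(x,s)$, $r=s+\eps$ and $|\bp-\bp'|\le\eps/2$. Then
\[
|\cD_n(\bp;\bq)-\cD_n(\bp';\bq)|\le U_n(2\eps)+\max_{0\le z\le R}|\cL_n(\bp;z,r)-\cL_n(\bp';z,r)|+o(1).
\]
The same argument applies to $\bq$. Hence $\cD_n$ is asymptotically equicontinuous in probability. Regular pairs are dense by \eqref{eq:regular}, so $\cD_n$ converges in probability, locally uniformly, to a continuous field $\cM$.

\emph{The limit is $\cD$.} We have $\cM\le\cD$ everywhere by \eqref{eq:limsup}, with equality on a countable dense set of regular pairs. Let $(\bp';\bq')$ be in this set, with $\bp'$ earlier than $\bp$ and $\bq'$ later than $\bq$. Superadditivity of $\cD$ gives
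\[
\cD(\bp;\bq)\le\cM(\bp';\bq')-\cM(\bp';\bp)-\cM(\bq;\bq').
\]
By continuity this also holds for $\bp'=\bp-(0,\eps)$ and $\bq'=\bq+(0,\eps)$. By \eqref{eq:deficit} and \eqref{eq:shape}, the last two terms tend to $0$ with $\eps$. So $\cD=\cM$ everywhere.

The law of $\cD$ does not depend on the model. Applying what we have proved to exponential LPP, (Q1) and (Q2) identify this law. The last assertion follows from the bound on $U_n(\eps)$.
\end{proof}

Let $\Lambda$ be the field obtained by applying Definition \ref{def:D}, with $y=0$, to the reflected landscape $\cL(-x,s;-x',t)$. Then
\begin{equation}\label{eq:left}
\Lambda\text{ is an independent copy of }\cD,\qquad\Lambda(0,s;0,t)\le\cL(0,s;0,t).
\end{equation}
To see the independence, apply Proposition \ref{prop:D} to exponential LPP twice: once to the environment translated by $[1,0]$, and once to the reflected environment. This exhibits $\cD$ and $\Lambda$ as limits in probability of fields that use disjoint sets of weights.

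\section{Geodesics avoid the wall}\label{sec:avoid}

We call $t$ a \emph{contact time} of $(\bp;\bq)\in\HH^2_\uparrow$ if it lies strictly between the times of $\bp$ and $\bq$ and
\[
\cD(\bp;0,t)+\cD(0,t;\bq)=\cD(\bp;\bq).
\]

\begin{prop}\label{prop:avoid}
Almost surely, no pair in $\HH^2_\uparrow$ has a contact time.
\end{prop}

We will show that a path touching the wall can profit from a short detour on the other side. For this the path must be able to resume from a slightly later wall point at a cost of the natural order. The next lemma gives this at infinitely many scales, for all times simultaneously.

\begin{lemma}\label{lem:scales}
Almost surely, for all $\bq=(x,u)$ with $x\ge0$ and all $t<u$,
\[
\liminf_{j\to\infty}\,2^{j/3}\big(\cD(0,t;\bq)-\cD(0,t+2^{-j};\bq)\big)<\infty.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the errors are bounded on average.} For a time interval $I$, let $M(I)$ be the smallest $M\ge1$ such that
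\[
\Big|\cD(x,r;y,r')+\frac{(x-y)^2}{r'-r}\Big|\le M|I|^{1/3}\Big(1+\frac{x+y}{|I|^{2/3}}\Big)
\]
for all $x,y\ge0$ and all $r,r'\in I$ with $r'-r\ge|I|/4$. By the symmetries of $\cL$, the law of $M(I)$ does not depend on $I$. By (Q3) it has all exponential moments. These variables are independent for disjoint intervals.

Put $\ell_j=2^{-j}$. Let $t_j$ be the largest multiple of $\ell_j/4$ not exceeding $t$, and set
\[
I_j=[t_j+\ell_j/2,\;t_j+5\ell_j/2],\qquad M_j=M(I_j).
\]
Then $I_j$ contains $[t+\ell_{j+1},t+\ell_{j-1}]$, and $I_i\cap I_j=\emptyset$ if $|i-j|\ge4$. For fixed $t$, H\"older's inequality gives $\E\exp(\sum_{j\le J}M_j)\le C^J$. As $t$ ranges over a bounded set, the list $(I_1,\dots,I_J)$ takes $O(2^J)$ values. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:Mavg}
\sum_{j\le J}M_j=O(J)\qquad\text{for every }t.
\end{equation}
The rest of the proof is deterministic. Constants may depend on the realization and on $t,\bq$, and all indices are large enough that $t+\ell_{j-1}<u$.

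\emph{Step 2: the distance to the wall is bounded on average.} By (Q4) there is a geodesic $\gamma$ from $(0,t)$ to $\bq$. Put $x_j=\gamma(t+\ell_j)$, $R_j=x_j\ell_j^{-2/3}$ and $\bar R_j=R_{j-1}+R_j+R_{j+1}$.

Let $r_1<r_2<r_3$. Suppose that for each pair of the three points $(\gamma(r_i),r_i)$, the value of $\cD$ is within $E$ of the parabola $-(\Delta x)^2/\Delta r$. Additivity along $\gamma$ gives
\begin{equation}\label{eq:chord}
\Big|\gamma(r_2)-\frac{(r_3-r_2)\gamma(r_1)+(r_2-r_1)\gamma(r_3)}{r_3-r_1}\Big|^2\le3E\,\frac{(r_2-r_1)(r_3-r_2)}{r_3-r_1}.
\end{equation}
First use the times $t$, $t+\ell_j$, $t+\ell_{j-1}$, with $E=Cj^2\ell_j^{1/3}$ from (Q3). We get $R_j\le2^{-1/3}R_{j-1}+Cj$, and so $R_j=O(j)$.

Next use the times $t+\ell_{j+1}$, $t+\ell_j$, $t+\ell_{j-1}$, with $E=CM_j\ell_j^{1/3}(1+\bar R_j)$. The chord in \eqref{eq:chord} is $\frac23x_{j+1}+\frac13x_{j-1}$, so
\[
R_j\le\frac{2^{1/3}}3R_{j+1}+\frac{2^{2/3}}3R_{j-1}+C\sqrt{M_j(1+\bar R_j)}
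\le\frac{2^{1/3}}3R_{j+1}+\frac{2^{2/3}}3R_{j-1}+\frac{\bar R_j}{100}+C'M_j.
\]
We have $(2^{1/3}+2^{2/3})/3+3/100<0.98$. Summing over $j\le J$, and using \eqref{eq:Mavg} and $R_{J+1}=O(J)$, we find that $\sum_{j\le J}R_j=O(J)$.

\emph{Step 3: rejoining the geodesic.} By superadditivity,
\[
\cD(0,t;\bq)-\cD(0,t+\ell_{j+1};\bq)\le\cD(0,t;x_j,t+\ell_j)-\cD(0,t+\ell_{j+1};x_j,t+\ell_j).
\]
By additivity along $\gamma$ and (Q3), the first term on the right is at most
\[
\sum_{i\ge j}\cD(x_{i+1},t+\ell_{i+1};x_i,t+\ell_i)_+\le C\sum_{i\ge j}\ell_i^{1/3}(M_i+\bar R_i)^2.
\]
Also $-\cD(0,t+\ell_{j+1};x_j,t+\ell_j)\le C\ell_j^{1/3}(M_j+\bar R_j)^2$. Hence the left side is at most $C\ell_j^{1/3}N_j^2$, where
\[
N_j:=\sum_{i\ge j}2^{-(i-j)/6}(M_i+\bar R_i).
\]
Steps 1 and 2 give $\sum_{j\le J}N_j=O(J)$, so $\liminf N_j<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:avoid}]
\emph{Regular pairs.} Let $(\bp;\bq)$ be regular, and suppose that it has a contact time with positive probability. Both positions are positive, so by \eqref{eq:shape} the contact times form a compact set. Let $t$ be the first one. By Lemma \ref{lem:scales} there are an integer $K$ and an infinite set $\mathcal J$ of dyadic scales $\ell=2^{-j}$ such that
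\[
\cD(0,t+\ell;\bq)\ge\cD(0,t;\bq)-K\ell^{1/3}\qquad\text{for }\ell\in\mathcal J.
\]
We can take $t,K,\mathcal J$ to be measurable functions of $\cD$. By \eqref{eq:left} and scaling, conditionally on $\cD$, each event $\{\Lambda(0,t;0,t+\ell)>(K+1)\ell^{1/3}\}$ has probability $1-F_{\rm GSE}(K+1)>0$. By the reverse Fatou lemma, with positive probability
\[
\cL(0,t;0,t+\ell)>(K+1)\ell^{1/3}\qquad\text{for infinitely many }\ell\in\mathcal J.
\]

By the metric composition law, for every partition of $[t,t+\ell]$ the value $\cL(0,t;0,t+\ell)$ is attained by some choice of intermediate positions. By \eqref{eq:shape} these positions are $O(\ell^{5/8})$. So $\cD^{-\sqrt\ell}(0,t;0,t+\ell)=\cL(0,t;0,t+\ell)$ for small $\ell$. It follows that with positive probability, for arbitrarily small $\ell$,
\[
\cD^{-\sqrt\ell}(\bp;\bq)\ge\cD(\bp;0,t)+\cL(0,t;0,t+\ell)+\cD(0,t+\ell;\bq)\ge\cD(\bp;\bq)+\ell^{1/3}.
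\]
This contradicts differentiability at $y=0$, because $\ell^{1/3}/\sqrt\ell\to\infty$.

\emph{General pairs.} Almost surely no geodesic vanishes identically on an interval. Otherwise there would be rationals $s<s'$ such that, for every $k$, $\cD(0,s;0,s')$ equals the sum of the wall-to-wall values over $k$ equal subintervals. This sum is distributed as $((s'-s)/k)^{1/3}$ times a sum of $k$ independent GSE variables. Its absolute value tends to infinity in probability, so the event is null.

Now let $t$ be a contact time of some pair. Concatenation gives a geodesic $\gamma$ with $\gamma(t)=0$. Choose rationals $s<t<u$ with $\gamma(s),\gamma(u)>0$. Then $t$ is a contact time of $(\gamma(s),s;\gamma(u),u)$. Inequality \eqref{eq:pl2} passes to the limit $\cD$ by Proposition \ref{prop:D}. It shows that $t$ is a contact time of $(x,s;x,u)$ for all small $x>0$. But by \eqref{eq:regular}, for each rational pair $s<u$ there is a deterministic sequence $x\downarrow0$ along which $(x,s;x,u)$ is regular. Almost surely none of these countably many pairs has a contact time.
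\end{proof}

\section{A finite-size criterion}\label{sec:crit}

Let $\xi_k:=\eta_k+h-\omega_{w_k}$. For integers $s\le t$, define the gain and the loss due to the wall by
\[
S^\pm(s,t)=S_h^\pm(s,t):=\max_{s<k\le l\le t}\big(\xi_k+H(k;l)-D(k;l)\big)_\pm,
\]
with $S^\pm(s,s)=0$. These variables increase with the interval, and depend only on weights with times in $(s,t]$. Let $\med_n^\pm$ be the smallest median of $S^\pm(0,n)$, and let $\Xi^\pm_n:=\max_{1\le k\le n}(\xi_k)_\pm$. Note that $\|\Xi_n^\pm\|_p\le Cn^{1/p}$.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item Let $u,v\in\HH$ be skeleton sites with times $s\le t$. Let $A$ be the set of all paths in $\HH$ from $u$ to $v$, or the set of those that visit a wall site during $(s,t]$. Then
\[
D[A]-S^-(s,t)\le H[A]\le D[A]+S^+(s,t).
\]
If instead $A$ is the set of all paths in $\HH$ from $w_k$ to $v$, with $s<k\le t$, the same bounds hold for $\xi_k+H[A]$.
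\item $S^\pm(s,u)\le S^\pm(s,t)+S^\pm(t,u)$ for $s\le t\le u$.
\item For all $n,N\ge1$, $\ \Pb\big(S^\pm(0,n)>N(\med_n^\pm+\Xi_n^\pm)\big)\le2^{-N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Group the paths by their first and last wall visits $k\le l$ in $(s,t]$. Within a group the free energy splits into three parts, and $H-D=\xi_k+H(k;l)-D(k;l)$. For paths with no visit, $H=D$. For paths from $w_k$, group by the last visit.

(2) For $k\le t<l$, split the paths from $w_k$ to $w_l$ at time $t$ and apply (1) to both parts.

(3) This is Hoffmann-J{\o}rgensen's argument. Put $T_0=0$, and let $T_j$ be the first $t$ with $S^\pm(T_{j-1},t)>\med_n^\pm$. The weights in the time slabs $(k-1,k]$ are i.i.d., and $\Pb(T_1\le n)\le1/2$. By the strong Markov property, $\Pb(T_N\le n)\le2^{-N}$. If $T_j\le n$, then (2) gives $S^\pm(T_{j-1},T_j)\le\med_n^\pm+\Xi_n^\pm$. On $\{T_N>n\}$, another use of (2) gives the bound.
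\end{proof}

\begin{prop}\label{prop:crit}
For every $h$, the sequence $n^{-1/p}S^-(0,n)$ is tight. For every $h_0$ there are $\eps_0>0$ and $\ell_0$ with the following property. If $h\le h_0$ and $\med_\ell^+\le\eps_0\ell^{1/3}$ for a single $\ell\ge\ell_0$, then $n^{-1/p}S^+(0,n)$ is tight.
\end{prop}

\begin{proof}
Fix $L$ so large that $N:=\lceil\log_2(8L)\rceil$ satisfies $8N\le L^{1/p}$. Cut $(0,L\ell]$ into the blocks $I_i=(i\ell,(i+1)\ell]$, $0\le i<L$. Put $M^\pm:=\max_iS^\pm(i\ell,(i+1)\ell)$.

Let $\mathcal G$ be the event that, for all $i<L$ and all $m\in I_i$,
\[
D((i-1)\ell;m)+D(m;(i+2)\ell)\le D((i-1)\ell;(i+2)\ell)-\delta\ell^{1/3}-\log\ell.
\]
By Proposition \ref{prop:avoid} and continuity, almost surely
\[
\max_{1\le t\le2}\big(\cD(0,0;0,t)+\cD(0,t;0,3)\big)<\cD(0,0;0,3).
\]
So by Proposition \ref{prop:D} we can fix $\delta>0$ such that $\Pb(\mathcal G)\ge7/8$ for all large $\ell$. This event does not involve $h$.

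Work on $\mathcal G$, and take $k\le l$ with $k\in I_j$ and $l\in I_{j'}$. For $j+2\le i\le j'-2$, let $A_i$ be the set of paths in $\HH$ from $w_k$ to $w_l$ that visit a wall site during $I_i$. Let $A_*$ be the set of remaining paths. Decompose the paths of $A_i$ at the times $(i-1)\ell$ and $(i+2)\ell$, and use \eqref{eq:pl2} to move the endpoints of the middle part to the wall. Since there are $\ell$ choices of $m\in I_i$, we get
\begin{equation}\label{eq:Ai}
D[A_i]\le D(k;l)-\delta\ell^{1/3}.
\end{equation}
Now decompose paths at all block boundaries, and apply Lemma \ref{lem:S}(1) in each block. Paths in $A_*$ visit wall sites only in the blocks $j,j+1,j'-1,j'$. Therefore
\[
D[A_*]-4M^-\le\xi_k+H[A_*]\le D[A_*]+4M^+,\qquad\xi_k+H[A_i]\le D[A_i]+LM^+.
\]
If $\delta\ell^{1/3}>\log(L+1)$, then \eqref{eq:basic} and \eqref{eq:Ai} give $D[A_*]\ge D(k;l)-\log(L+1)$. We conclude that
\begin{equation}\label{eq:four}
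S^\pm(0,L\ell)\le4M^\pm+\log(L+1).
\end{equation}
For the minus sign this holds on $\mathcal G$. For the plus sign it holds on $\mathcal G\cap\{LM^+\le\delta\ell^{1/3}\}$.

Choose $C$ such that $\Pb(\Xi_{L\ell}^\pm>C\ell^{1/p})\le1/8$ for all $\ell$. For the plus sign, $C$ can be chosen uniformly in $h\le h_0$. By Lemma \ref{lem:S}(3), applied in each block, with probability at least $5/8$ the event $\mathcal G$ occurs and $M^\pm\le N(\med_\ell^\pm+C\ell^{1/p})$. Put $\eps_0=\delta/(2LN)$. For large $\ell$, \eqref{eq:four} now gives
\begin{equation}\label{eq:rec}
\med_{L\ell}^\pm\le\tfrac12L^{1/p}\,\med_\ell^\pm+C'\ell^{1/p}.
\end{equation}
For the minus sign there is no further condition. For the plus sign we need $\med_\ell^+\le\eps_0\ell^{1/3}$. Since $p>3$, \eqref{eq:rec} passes this condition from $\ell$ to $L\ell$ once $\ell\ge\ell_0$.

Iterating \eqref{eq:rec} gives $\med_n^\pm=O(n^{1/p})$ along $n=L^j\ell$, and then for all $n$ by monotonicity. Lemma \ref{lem:S}(3) turns this into tightness.
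\end{proof}

\section{From the criterion to the critical point}\label{sec:proof}

Define
\[
\mathcal A:=\{h\in\R:\ n^{-1/3}S_h^+(0,n)\to0\text{ in probability}\}.
\]

\begin{prop}\label{prop:A}
We have $h_c>-\infty$ and $\mathcal A=(-\infty,h_c)$.
\end{prop}

\begin{proof}
For each realization, $h\mapsto S_h^+(0,\ell)$ is nondecreasing, convex and $\ell$-Lipschitz. It vanishes once $h$ is so negative that $\xi_1,\dots,\xi_\ell\le0$. Take $h_0=0$ and $\ell=\ell_0$ in Proposition \ref{prop:crit}. Then $\med_\ell^+=0$ for very negative $h$, so $\mathcal A$ is not empty.

Let $h\in\mathcal A$ and $h_0=h+1$. Choose $\ell\ge\ell_0$ with $\med_\ell^+\le\eps_0\ell^{1/3}/2$. By the Lipschitz bound, the criterion also holds for slightly larger $h$. So $\mathcal A=(-\infty,h_*)$ for some $h_*>-\infty$. For $h\in\mathcal A$, Lemma \ref{lem:S}(1) gives $H(0;n)\le D(0;n)+o(n)$ in probability. Hence $h_*\le h_c$.

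Next we bound the gain at $h_c$. Since $\E H_{h_c}(0;n)\le0$, Proposition \ref{prop:lower} gives
\begin{equation}\label{eq:L1}
\E|H_{h_c}(0;n)|\le2\,\E H_{h_c}(0;n)_-\le Cn^{1/3}.
\end{equation}
By superadditivity, $H(k;l)\le H(0;n)+2V_H(n,n)$ for $0\le k\le l\le n$. So at $h=h_c$,
\[
S^+(0,n)\le\Xi_n^++H(0;n)_++2V_H(n,n)+V_D(n,n).
\]
Thus $n^{-1/3}S_{h_c}^+(0,n)$ is tight.

Suppose that $h_*<h_c$. For $h<h_*$ put $\theta=(h_*-h)/(h_c-h)$. By convexity,
\[
S_{h_*}^+(0,n)\le(1-\theta)S_h^+(0,n)+\theta S_{h_c}^+(0,n).
\]
Divide by $n^{1/3}$, let $n\to\infty$, and then let $h\uparrow h_*$. We find that $h_*\in\mathcal A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h<h_c$. By Proposition \ref{prop:A}, the criterion of Proposition \ref{prop:crit} holds. So both sequences $n^{-1/p}S^\pm(0,n)$ are tight. Lemma \ref{lem:S}(1) gives part (2). Since $p>3$, part (2) and translation invariance in time show that $\cH_n-\cD_n\to0$ in probability, locally uniformly. Part (1) follows from Proposition \ref{prop:D} and (Q2).
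\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The moment bound is \eqref{eq:L1}. For $h>h_c$ the centered free energy grows linearly, so \eqref{eq:GSE} fails.

Suppose that \eqref{eq:GSE} holds at $h_c$, and fix $h<h_c$. The variables $H_h(0;n)\le H_{h_c}(0;n)$ have the same limit law after division by $n^{1/3}$. So their difference is $o(n^{1/3})$ in probability. By Theorem \ref{thm:main}, the same is true of $H_{h_c}(0;n)-D(0;n)$.

Now work at $h_c$ and let $n=J\ell$. Given $0<k\le l\le n$, let $k'\le k$ and $l'\ge l$ be the nearest multiples of $\ell$. By superadditivity,
\[
\xi_k+H(k;l)-D(k;l)\le\Xi_n^++\big(H(k';l')-D(k';l')\big)+2V_H(n,\ell)+\big(D(k';l')-D(k;l)\big).
\]
Take the maximum over $k,l$, divide by $n^{1/3}$, and let $\ell\to\infty$ and then $J\to\infty$. Each term on the right tends to $0$ in probability. For the second term this holds because there are only $O(J^2)$ pairs $(k',l')$. For the third it follows from Proposition \ref{prop:lower}, and for the fourth from the last assertion of Proposition \ref{prop:D}. So the criterion of Proposition \ref{prop:crit} holds at $h_c$, and $h_c\in\mathcal A$. This contradicts Proposition \ref{prop:A}.
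\end{proof}

\section{Asymptotic analysis of the stationary measure}\label{sec:stat}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
For a skeleton site $u\in\HH$ with nonnegative time, put $B_k(u):=H(w_{-k};u)-H(w_{-k};w_0)$. Let $k'\ge k$. Decomposing paths from $w_{-k'}$ at time $-k$ and using \eqref{eq:pl3}, we see that
\begin{equation}\label{eq:mono}
x\mapsto B_{k'}([x,0])-B_k([x,0])\quad\text{is nondecreasing on }0\le x\le kb.
\end{equation}
This function vanishes at $0$. So $B_k([x,0])$ is nondecreasing in $k$. Decomposing at time $0$, the same is true of $B_k(u)$ for every $u$. Call the limit $B_\infty(u)$.

\emph{Finiteness and stationarity.} Let $g(k)=\E H(0;k)$. Then $g(k+m)-g(k)=\E B_k(w_m)$ is nondecreasing in $k$, so $g$ is convex. Also $-Ck^{1/3}\le g(k)\le0$, so the increments of $g$ tend to $0$. Monotone convergence gives $\E B_\infty(w_m)=0$, and convexity gives
\begin{equation}\label{eq:Berr}
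\E\big[B_\infty(w_m)-B_k(w_m)\big]=g(k)-g(k+m)\le\frac mk|g(k)|\le Cmk^{-2/3}.
\end{equation}
Since $B_\infty(u)+H(u;w_m)\le B_\infty(w_m)$ for large $m$, every $B_\infty(u)$ is finite. The profile $B_\infty([\,\cdot\,,0])$ depends only on weights with nonpositive times, and the dynamics carries it to $B_\infty([\,\cdot\,,1])$. The latter, minus its value at the wall, is the same function of the time-shifted weights. This proves stationarity.

\emph{Scaling limit.} Fix $R>0$ and integers $T\le T'$, and put $m=Tn$, $k=T'n$. The function $f(x)=B_\infty([x,0])-B_k([x,0])$ is nonnegative and nondecreasing. Let $z_k$ be the leftmost maximizer of $z\mapsto B_k([z,0])+H([z,0];w_m)$. At most $am+1$ values of $z$ are joined to $w_m$, so \eqref{eq:basic} gives
\[
f(z_k)\le B_\infty(w_m)-B_k(w_m)+\log(am+1).
\]
By \eqref{eq:mono}, $z_k\ge z_m$. By Theorem \ref{thm:main} and scaling,
\[
\limsup_{n\to\infty}\Pb(z_m\le\kappa n^{2/3}R)\le\Pb\Big(\max_{0\le z\le RT^{-2/3}}\big(\cD(0,-1;z,0)+\cD(z,0;0,1)\big)=\cD(0,-1;0,1)\Big).
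\]
By Proposition \ref{prop:avoid}, the right side tends to $0$ as $T\to\infty$. On the event $\{z_m>\kappa n^{2/3}R\}$ we have $\max_{x\le\kappa n^{2/3}R}f(x)\le f(z_k)$. By \eqref{eq:Berr},
\[
\E f(z_k)\le CT(T')^{-2/3}n^{1/3}+O(\log n).
\]
Choosing first $T$ and then $T'$ large, we conclude that $n^{-1/3}\max_{x\le\kappa n^{2/3}R}f(x)\to0$ in probability as $n\to\infty$ and then $T'\to\infty$.

For fixed $T'$, Theorem \ref{thm:main} shows that the rescaled profile $B_k([\,\cdot\,,0])$ converges locally uniformly to $\mathcal B_{T'}(x):=\cD(0,-T';x,0)-\cD(0,-T';0,0)$. By the estimate above, the continuous processes $\mathcal B_{T'}$ are Cauchy in probability, locally uniformly. They are nondecreasing in $T'$, so they converge almost surely to a continuous process $\mathcal B$. The rescaled profile $B_\infty([\,\cdot\,,0])$ converges to the same limit.
\end{proof}

\end{document}
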